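\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\Fo}{F^{\rm out}}
\newcommand{\Fi}{F^{\rm in}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\title[Sharp well-posedness for KP-II type equations]{Sharp well-posedness for KP-II type equations on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev spaces $H^{s,0}$ in which the KP-II equation with dispersion $|D_x|^\alpha\pd_x$ has an analytic local flow. On $\T\times\R$, for $\alpha\ge2$, the condition is $s\ge\max(\frac34-\frac\alpha2,-\frac{3\alpha}8)$. On $\T\times\R^2$, for $\alpha>2$, it is $s\ge\max(\frac{3-\alpha}2,-\frac\alpha4)$ and $(\alpha,s)\ne(6,-\frac32)$. We also prove global well-posedness for large data below $L^2$. On $\T\times\R^2$, for $\alpha>3$, it holds for every $s$ strictly above the local threshold.
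\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{KP}
\left\{\begin{array}{l}
\pd_tu-|D_x|^\alpha\pd_xu+\pd_x^{-1}\Delta_yu+u\pd_xu=0,\qquad u:\R_t\times\T_x\times\R^d_y\to\R,\\
u(0)=u_0,
\end{array}\right.
\end{equation}
where $d\in\{1,2\}$. The value $\alpha=2$ gives the Kadomtsev-Petviashvili II equation, and $\alpha=4$ gives its fifth order version. The data have mean zero in $x$. They are measured in $H^{s_1,s_2}$, with norm $\|\lb k\rb^{s_1}\lb\eta\rb^{s_2}\widehat{u_0}(k,\eta)\|_{L^2}$, and we write $H^s=H^{s,0}$.

The low regularity theory of KP-II goes back to Bourgain \cite{B}, who solved the equation in $L^2(\T^2)$ and $L^2(\R^2)$. On $\R^2$, Hadac \cite{H} treated general dispersion, and Hadac, Herr and Koch \cite{HHK} reached the critical space for $\alpha=2$. Koch and Li \cite{KL} obtained a scale invariant result on $\R^3$. For other periodic settings see Gr\"unrock \cite{G} on $\T^3$, and Herr, Schippa and Tzvetkov \cite{HST1,HST2} on $\T^2$ and $\R_x\times\T_y$.

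The closest earlier work, and to our knowledge the best result on \eqref{KP}, is that of Gr\"unrock, Panthee and Drumond Silva \cite{GPS}. They proved local well-posedness for $s_2\ge0$ and
\[
s_1>\max(\tfrac34-\tfrac\alpha2,\tfrac18-\tfrac\alpha4)\ \ (d=1,\ \alpha\ge2),\qquad
s_1>\max(\tfrac{3-\alpha}2,\tfrac{1-\alpha}4)\ \ (d=2,\ \alpha>2).
\]
These bounds were known to be optimal for iteration methods, up to the endpoint, for $\alpha\le\frac52$ and $\alpha\le5$ respectively. Global solutions were obtained in \cite{GPS} for $s_1\ge0$, assuming $\alpha>3$ if $d=2$.

From now on $\alpha\ge2$ if $d=1$, and $\alpha>2$ if $d=2$. Put
\[
s_*=\max(\tfrac34-\tfrac\alpha2,-\tfrac{3\alpha}8)\quad(d=1),\qquad
s_*=\max(\tfrac{3-\alpha}2,-\tfrac\alpha4)\quad(d=2).
\]
We will prove the following.
\begin{itemize}
\item The problem \eqref{KP} is locally well-posed, with an analytic flow, for $s_1\ge s_*$ and $s_2\ge0$, provided $(d,\alpha,s_1)\ne(2,6,-\frac32)$ (Theorems \ref{loc1} and \ref{loc2}).
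\item In all the remaining spaces $H^s$ there is no $C^3$ flow. For $\alpha>6$ and $s<s_*$ there is not even a continuous one (Theorem \ref{ill}).
\item Solutions of any size are global if $d=2$, $\alpha>3$ and $s_1>s_*$. They are also global if $d=1$, $\alpha>\frac52$ and $s_1>\max(\frac54-\frac\alpha2,-\frac\alpha4)$ (Theorem \ref{glob}).
\end{itemize}
For the fifth order equation on $\T\times\R$, the local range $s_1>-\frac78$ thus becomes $s_1\ge-\frac54$. On $\T\times\R^2$ we reach its scaling exponent $s_1=-\frac12$, and all its subcritical solutions are global.

We do not decide whether a merely continuous flow exists below $s_*$ when $\alpha<6$, or at and below $s_*$ when $(d,\alpha)=(2,6)$. Global existence for large data in the rest of the local range also remains open, and we add nothing in the case $d=\alpha=2$.

The argument has four steps. Section 2 contains Strichartz estimates. As in \cite{GPS}, each Fourier mode in $x$ is regarded as a Schr\"odinger wave in $y$. Section 3 contains the bilinear estimates. The obstacle met in \cite{GPS} is the interaction of two high frequencies with a low output. We handle it by a weight which demands more than the usual Bourgain norm at modulations between $|k|^\alpha$ and $|k|^{\alpha+1}$, and, for large $\alpha$, less above $|k|^{\alpha+1}$. For $d=1$ the space also has a summand based on $L^{4/3}_t$. Modified weights and sum spaces were used in a similar spirit by Bejenaru and Tao \cite{BT}, and modified weights by Kato \cite{K} for the periodic Kawahara equation. The local theory follows in Section 4. In Section 5 we prove an almost conservation law (compare \cite{CKSTT,KT}). Its proof uses Galilean sectors, as in \cite{KL}, and an induction on frequency modelled on Dodson's long time Strichartz estimates \cite{D}. The counterexample is in the appendix.

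\section{Strichartz Estimates}

For $\xi=(k,\eta)$ with $k\ne0$ let $\phi_0(k)=|k|^\alpha k$, $\phi(\xi)=\phi_0(k)-|\eta|^2/k$ and $\sigma=\tau-\phi(\xi)$. Set
\[
S(t)=e^{it\phi(D)},\qquad \LL=\pd_t-i\phi(D),\qquad \II F(t)=\int_0^tS(t-t')F(t')\,dt'.
\]
We abbreviate $\|u\|_p=\|u\|_{L^p_tL^2_{xy}}$. Integrals without a domain are taken over space-time. The constant $\delta>0$ depends only on the fixed parameters and may decrease from line to line. The number $\e>0$ is arbitrarily small and is chosen last.

Frequencies and modulations are dyadic numbers $\ge1$. Let $P_N$ be the projection onto $N\le|k|<2N$, and $u_N=P_Nu$. We say that $u$ has frequency $N$ if $u=u_N$. Fix an even real $\psi\in C_0^\infty(-2,2)$ which equals $1$ on $[-1,1]$, and put $\psi_T(t)=\psi(t/T)$. The operator $Q_{\le L}$ has symbol $\psi(C_0\sigma/L)$. Further, $Q_1=Q_{\le1}$, and $Q_L=Q_{\le L}-Q_{<L}$ for $L\ge2$, where $Q_{<L}=Q_{\le L/2}$. A tilde denotes a slightly enlarged projection. ``Modulation $\ls L$'' and ``modulation $\sim L$'' refer to the size of $|\sigma|$ on the Fourier support.

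Conjugation by $S(t)$ turns these operators into convolutions in $t$. Hence they are bounded in every $\|\cdot\|_p$, Bernstein's inequalities in $t$ hold, and $\|\LL^{-1}\tilde Q_Lu\|_p\ls L^{-1}\|u\|_p$ for $L\ge2$. Since $\phi$ is odd, $P_N$ and $Q_L$ commute with complex conjugation and are symmetric for the pairing $\int uv$, while $\LL$ is antisymmetric.

For right continuous $u$, let $\|u\|_{V^2}$ be the sum of $\|u\|_\infty$ and the $2$-variation of $S(-t)u(t)$ in $L^2$. We use the following facts from \cite[Section 2]{HHK}.
\begin{itemize}
\item The operators $Q_{\le L}$ are uniformly bounded on $V^2$.
\item If $u$ has modulation $\ls L$, then $\|u\|_{V^2}\ls L^{1/2}\|u\|_2$.
\item $\|\II F\|_{V^2}\ls\sup|\int Fz|$, the supremum being taken over $z$ with compact support in $t$ and $\|z\|_{V^2}\le1$.
\item For $p>2$, an $L^p_t$ estimate for free solutions extends to $V^2$, by the embedding into $U^p$.
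\end{itemize}

Whenever three frequencies $N_0,N_1,N_2$ and a modulation $L$ are given, we write
\[
n=\min_jN_j,\qquad N=\max_jN_j,\qquad r=N/n,\qquad \lambda=L/(nN^\alpha).
\]
Three functions with these frequencies interact only if two of the $N_j$ are $\ge N/2$. For functions of $x$ alone we have
\begin{equation}\label{sob}
\Big|\int_\T f_{N_0}g_{N_1}h_{N_2}\,dx\Big|\ls n^{1/2}\|f\|_{L^2_x}\|g\|_{L^2_x}\|h\|_{L^2_x}.
\end{equation}
Let $\xi_0+\xi_1+\xi_2=0$ and $\Omega=\sum_j\phi(\xi_j)$. The resonance relation \cite[Section 3]{GPS} says that the sign of $\Omega$ is determined by that of $k_0k_1k_2$, and that
\begin{equation}\label{res}
|\Omega|\sim nN^\alpha+\frac{|k_ik_j|}{|k_l|}\Big|\frac{\eta_i}{k_i}-\frac{\eta_j}{k_j}\Big|^2,\qquad\{i,j,l\}=\{0,1,2\}.
\end{equation}
We fix $C_0$ so large that $\int\prod_jQ_{\le L}P_{N_j}u_j=0$ unless $\lambda>1$. In particular $L\ge2$ in all such interactions. If three interacting waves have modulation $\ls L$, then $|\Omega|\ls L$, and so their slopes satisfy
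\begin{equation}\label{slope}
\Big|\frac{\eta_i}{k_i}-\frac{\eta_j}{k_j}\Big|^2\ls\frac{L|k_l|}{|k_ik_j|}\ls\frac Ln.
\end{equation}

The estimates of this section are the following.

\begin{lemma}\label{lin}
Let $u$ have frequency $M$, and let $2<p<\infty$, $2\le q\le\infty$, $\frac2p+\frac dq=\frac d2$. Then
\begin{equation}\label{str}
\|u\|_{L^p_tL^q_yL^2_x}\ls M^{1/p}\|u\|_{V^2}.
\end{equation}
If $u$ has modulation $\ls L$ and $1\le p_1\le p$, then
\begin{equation}\label{strL}
\|u\|_{L^{p_1}_tL^q_yL^2_x}\ls(ML)^{1/p}\|u\|_{p_1}.
\end{equation}
\end{lemma}

\begin{lemma}\label{crude}
Let $u_j$ have frequency $N_j$ and modulation $\ls L$, and let $\sum_j1/p_j=1$. Then
\[
\Big|\int u_0u_1u_2\Big|\ls n^{1/2}(nL)^{d/4}\prod_j\|u_j\|_{p_j}.
\]
\end{lemma}

\begin{lemma}\label{bil}
Let $d=1$. Let $u,v$ have modulation $\ls L'$, and let $m$ be the smaller of their frequencies. Then
\begin{equation}\label{b1}
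\|uv\|_2\ls\min\big(m^{1/4}L'^{5/12},\,m^{3/4}L'^{1/4}\big)\|u\|_\infty\|v\|_2.
\end{equation}
If the larger frequency is $\sim M$ and $L\ge C_1mM^\alpha$, with $C_1$ large, then
\begin{equation}\label{b2}
\|P_M\tilde Q_L(uv)\|_2\ls m^{3/4}L'^{1/2}L^{-1/4}\|u\|_\infty\|v\|_2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lin}]
On the $k$-th mode, $S(t)$ acts as $e^{it\phi_0(k)}e^{i(t/k)\Delta_y}$. The Schr\"odinger Strichartz estimate and Minkowski's inequality give \eqref{str} for free solutions, and hence on $V^2$. On an interval $I$ of length $1/L$, Duhamel's formula then gives
\[
\|u\|_{L^p_IL^q_yL^2_x}\ls M^{1/p}\big(L\|u\|_{L^1_IL^2}+\|\LL u\|_{L^1_IL^2}\big).
\]
To obtain \eqref{strL}, apply H\"older's inequality in $t$ on both sides, sum over $I$ in $\ell^{p_1}$, and use $\|\LL u\|_{p_1}\ls L\|u\|_{p_1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crude}]
Say $N_1=n$. After taking spatial Fourier transforms we may insert the restriction \eqref{slope}. For fixed $\xi_0$ it confines $\xi_1$ to a set of measure $\ls n(nL)^{d/2}$. Now use Cauchy-Schwarz at each time, and then H\"older's inequality in $t$.
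\end{proof}

\begin{proof}[Proof of Lemma \ref{bil}]
Choose a real Schwartz function $\zeta$ with Fourier support in $[-1,1]$ and $\int\zeta^3=1$. Put $\zeta_j(t)=\zeta(L't-j)$. Poisson summation gives $\sum_j\zeta_j^3=1$. By Cauchy-Schwarz on the Fourier side,
\[
\Big|\int uv\bar f\Big|\ls(L'\mu)^{1/2}\sum_j\|\zeta_ju\|_2\|\zeta_jv\|_2\|\zeta_jf\|_2\ls\mu^{1/2}\|u\|_\infty\|v\|_2\|f\|_2.
\]
Here $\mu$ is the supremum, over $(\tau,\xi)$ in the support of $\hat f$, of the measure of the admissible $\xi_1$ with $|\tau-\phi(\xi_1)-\phi(\xi-\xi_1)|\ls L'$. Put $k_2=k-k_1$ and $H(k_1)=\phi_0(k_1)+\phi_0(k_2)-\phi_0(k)$. Then
\[
\tau-\phi(\xi_1)-\phi(\xi-\xi_1)=\sigma-H(k_1)+\frac k{k_1k_2}\Big(\eta_1-\frac{k_1}k\eta\Big)^2,
\]
so this measure is at most a constant times
\begin{equation}\label{meas}
\sum_{k_1}\Big|\frac{k_1k_2}k\Big|^{1/2}\frac{L'}{(L'+|H(k_1)-\sigma|)^{1/2}}.
\end{equation}
The sum has $O(m)$ terms. In the situation of \eqref{b2} we have $|k_1k_2/k|\sim m$ and $|H-\sigma|\sim L$. Thus $\mu\ls m^{3/2}L'L^{-1/2}$, as required.

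For \eqref{b1} we split by signs and conjugate, so that $k_1,k_2>0$. Then $k_1k_2/k\ls m$, and $\mu\ls m^{3/2}L'^{1/2}$. Moreover $H''\gs k^{\alpha-1}\ge k$ on $(0,k)$. For $D\ge1$ it follows that
\[
\#\{k_1:|H(k_1)-\sigma|\le D\}\ls1+\min\big(k,(D/k)^{1/2}\big)\ls D^{1/3}.
\]
Summing \eqref{meas} over dyadic $D\ge L'$ gives $\mu\ls m^{1/2}L'^{5/6}$.
\end{proof}

\section{Bilinear Estimates}

We first define the function spaces. Let $\theta=\frac14$ if $d=1$ and $\theta=1$ if $d=2$. Put
\[
a_0=\tfrac{\alpha-1}2-\theta,\qquad a_1=\tfrac{(4-d)\alpha}8,\qquad a=\min(a_0,a_1)=-s_*.
\]
If $(d,\alpha)=(2,6)$ we let $a$ instead be any number in $(1,\frac32)$. Define $e$ and $\rho$ by
\begin{equation}\label{rho}
e=2a-\tfrac\alpha2,\qquad \alpha\rho=e+\theta\le\tfrac\alpha2-1-\theta,
\end{equation}
and write $\rho_\pm=\max(\pm\rho,0)$. The exponent $\beta\ge0$ is chosen as follows.
\begin{itemize}
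\item For $d=2$, let $\beta=0$ if $\alpha\le6$ and $\beta=\min(\frac1\alpha,a_0-a)$ if $\alpha>6$. Then $-\frac12<\rho\le\frac16$ and $\beta\le\rho_+$.
\item For $d=1$, let $\beta=\frac\alpha2-1-\nu$, where $\nu=0$ if $\alpha\le4$ and $\nu=\frac13$ if $\alpha>4$. Then
\begin{equation}\label{par}
-\tfrac18\le\rho\le\tfrac7{24},\qquad \rho_+-\tfrac14<\tfrac\nu\alpha\le\tfrac1{12},\qquad e\le\tfrac\alpha4,\qquad e-\beta\le\nu-\tfrac12.
\end{equation}
\end{itemize}
Our weight is
\[
w(M,L)=\begin{cases}(L/M^{\alpha+1})^\beta,&L\le M^{\alpha+1},\\ (L/M^{\alpha+1})^\rho,&L\ge M^{\alpha+1}.\end{cases}
\]
Let $u$ have frequency $M$. For $d=2$ we set
\[
\|u\|_{Z_M}=\|u\|_\infty+\Big\|\sum_{L\le M^{\alpha+1}}Q_Lu\Big\|_{V^2}+\sup_{L>M^\alpha}\frac{L^{1/2}}{w(M,L)}\|Q_Lu\|_2.
\]
For $d=1$ we set
\[
\|u\|_{Z_M}=\|u\|_\infty+\Big(\sum_L\|Q_Lu\|_{M,L}^2\Big)^{1/2},
\]
where $\|f\|_{M,L}=L^{1/2}\|f\|_2$ for $L\le M^\alpha$, and
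\[
\|f\|_{M,L}=\inf_{f=g+h}\Big(L^{3/4}\|g\|_{4/3}+\frac{L^{1/2}}{w(M,L)}\|h\|_2\Big)\qquad\text{for }L>M^\alpha.
\]
In both dimensions $\|u\|_{Z^s}^2=\sum_MM^{2s}\|u_M\|_{Z_M}^2$.

Call a function of mean zero in $x$ \emph{regular} if its spatial Fourier support lies in a fixed compact set and all its time derivatives of order $\ge0$ belong to $L^\infty_tL^2$. The Banach space $Z^s$ is the closure of the regular functions of finite norm. It embeds into $C_b(\R;H^s)$.

Put $\psi_*=\psi$ if $d=1$ and $\psi_*=1$ if $d=2$. Then $\|\psi_*S(t)f\|_{Z^s}\ls\|f\|_{H^s}$; for $d=1$ take $h=0$ in the infimum. Finally let
\[
\BB(u,v)=\psi_*\,\II\pd_x(uv).
\]

\begin{prop}\label{main}
For $s\ge-a$ the map $\BB$ extends from regular functions to a map $Z^s\times Z^s\to Z^s$, and
\[
\|\BB(u,v)\|_{Z^s}\ls\|u\|_{Z^s}\|v\|_{Z^{-a}}+\|u\|_{Z^{-a}}\|v\|_{Z^s}.
\]
\end{prop}

\begin{prop}\label{small}
Let $s\ge-a$ and $0<T\le1$, and let $u=P_{\le K}u$ be regular or a free solution. Then
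\[
\|\BB(\psi_Tu,v)\|_{Z^s}\le C_KT^\delta\big(\|u\|_\infty+\|\LL u\|_\infty\big)\|v\|_{Z^s}.
\]
\end{prop}

We make some reductions common to both dimensions. It suffices to prove the estimates for regular functions, since $\BB(u,v)$ is then regular too. By telescoping, $\pd_x(uv)=\sum_L(\Fo_L+\Fi_L)$, where
\begin{equation}\label{split}
\begin{aligned}
\Fo_L&=Q_L\pd_x(Q_{\le L}u\;Q_{\le L}v),\\
\Fi_L&=Q_{<L}\pd_x(Q_Lu\;Q_{\le L}v+Q_{<L}u\;Q_Lv).
\end{aligned}
\end{equation}
The largest modulation is carried by the output in $\Fo_L$ and by an input in $\Fi_L$. The two terms of $\Fi_L$ are treated alike, so we discuss only the first.

Let the output have frequency $N_0$ and the inputs $u,v$ have frequencies $N_1,N_2$. Since $N_0\ls\max(N_1,N_2)$, the dyadic bounds for $s=-a$ imply those needed for $s>-a$. We normalize $\|u\|_{Z_{N_1}}=\|v\|_{Z_{N_2}}=1$. Each term then carries the factor $\Gamma=N_0^{1-a}N_1^aN_2^a$, and is to be summed against two $\ell^2$ sequences $c_{N_1}$, $c'_{N_2}$.

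We call the interaction HH if $N_0<\min(N_1,N_2)$, and LH otherwise. Then
\begin{equation}\label{Gam}
\Gamma n^\theta L^{-1/2}\sim n^{a-a_0}\lambda^{-1/2}\times\begin{cases}r^{1-\alpha/2}&\text{(LH)},\\ r^e&\text{(HH)}.\end{cases}
\end{equation}
With $\Lambda=L/n^{\alpha+1}=\lambda r^\alpha$ we also have
\begin{equation}\label{wb}
w(n,L)=\Lambda^\rho,\qquad r^{-\beta}\lambda^{-\rho_-}\le w(N,L)\le\lambda^{\rho_+}.
\end{equation}
Terms of size $(r\lambda)^{-\delta}$ can be summed by Schur's test. For HH interactions the size $(n\lambda)^{-\delta}$ is also sufficient, by Cauchy-Schwarz in $N_1\sim N_2$.

\subsection{Proof of Proposition \ref{main} in the $\T\times\R^2$ case}

Apply \eqref{sob}, and \eqref{str} with the pairs $(p,q)$ and $(q,p)$, where $1/q=\e$. For $f,g,h$ with frequencies $N_0,N_1,N_2$ in any order, this gives
\begin{equation}\label{tri}
\Big|\int fgh\Big|\ls n\|f\|_2\|g\|_{V^2}\|h\|_{V^2}\times\begin{cases}r^\e&\text{if $f$ has frequency}\sim N,\\ r^{1/2}&\text{if $f$ has frequency }n.\end{cases}
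\end{equation}
We always take for $f$ the factor of largest modulation. A normalized input of frequency $M$ satisfies
\[
\|Q_{\le L}u\|_{V^2}\ls\lb L/M^{\alpha+1}\rb^{\rho_++\e}.
\]

Write $\II P_{N_0}\Fo_L=h-S(t)h(0)$ with $h=\LL^{-1}P_{N_0}\Fo_L$. Its $Z_{N_0}$ norm is
\[
\ls\|h\|_\infty+L^{1/2}w(N_0,L)^{-1}\|h\|_2,
\]
because $w\ls1$ whenever $h$ contributes to the $V^2$ part. By Lemma \ref{crude}, the first term contributes $\Gamma nL^{-1/2}$. This is summable by \eqref{Gam}, since $\alpha>2$ and either $e<0$, or $e=0$ and $a<a_0$. The second term is estimated by \eqref{tri} and duality.

To bound $\II P_{N_0}\Fi_L$ in $Z_{N_0}$ we test $\Fi_L$ against two kinds of functions $z$ of frequency $N_0$. The first kind satisfies $\|z\|_{V^2}\le1$. The second has modulation $\sim L_0>N_0^\alpha$ and $\|z\|_2\le L_0^{-1/2}/w(N_0,L_0)$. For both kinds
\begin{equation}\label{test2}
\|Q_{<L}z\|_{V^2}\ls N_0^\beta\lb L/N_0^{\alpha+1}\rb^{\rho_-}.
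\end{equation}

Insert these bounds in \eqref{tri}, and use \eqref{Gam} and \eqref{wb}. As $\beta\le\rho_+$, we also have $w(N,L)\le r^{-\beta}\lambda^{\rho_+}$. Every term is then at most a constant times
\[
n^{a-a_0+\beta}\,\lambda^{-\frac12+2\rho_++\rho_-}\,r^{E}\,(r\lambda)^{C\e},
\]
with the following values of $E$:
\[
\begin{array}{c|c|l}
\text{interaction}&\text{largest modulation}&E\\ \hline
\text{LH}&\text{output}&1-\frac\alpha2+\alpha\rho_++\beta\\
\text{LH}&\text{high frequency input}&1-\frac\alpha2+\alpha\rho_+\\
\text{LH}&\text{low frequency input}&\frac32-\frac\alpha2+\alpha\rho+\beta\\
\text{HH}&\text{output}&e+\frac12-\alpha\rho\\
\text{HH}&\text{input}&e+\alpha\rho_--\beta
\end{array}
\]
The power of $n$ is nonpositive and that of $\lambda$ is negative. The first three values of $E$ are negative by \eqref{rho}, since $\alpha>2$ and $\beta\le\rho_+\le\frac16$. The fourth equals $-\frac12$. The fifth equals $-1$ if $\rho\le0$, and $e-\beta<0$ otherwise. This completes the proof. \qed

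\subsection{Proof of Proposition \ref{main} in the $\T\times\R$ case}

We introduce classes $\TT(M,L_0)$ of test functions of frequency $M$. The class $\TT(M,1)$ consists of the functions $1_I(t)S(t)f$, where $I$ is an interval of length $\le1$ and $\|f\|_{L^2}\le1$. These satisfy $\|Q_Lz\|_p\ls L^{-1/p}$ for $1\le p\le\infty$. For $L_0\ge2$, the class consists of the $z$ of modulation $\sim L_0$ with
\[
\begin{cases}\|z\|_2\le L_0^{-1/2}&\text{if }L_0\le M^\alpha,\\
\|z\|_4\le L_0^{-1/4},\quad\|z\|_2\le\min\big(L_0^{-1/4},\,L_0^{-1/2}/w(M,L_0)\big)&\text{if }L_0>M^\alpha.\end{cases}
\]

\begin{lemma}\label{dual}
If $F\in L^2$ has frequency $M$, then
\[
\|\psi\II F\|_{Z_M}^2\ls\sum_{L_0}\ \sup_{z\in\TT(M,L_0)}\Big|\int Fz\Big|^2.
\]
\end{lemma}

\begin{proof}
Let $U=\II F$, and let $E$ be the supremum for $L_0=1$. Then $\|U(t)\|_{L^2}\ls\lb t\rb E$. This controls $\|\psi U\|_\infty$ and $\|Q_1(\psi U)\|_2$.

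For $L\ge2$ write $\psi=\psi^\flat+\psi^\sharp$, where $\psi^\flat$ is a smooth projection of $\psi$ to $|\tau|\ll L$. Since $|\psi^\sharp(t)|\ls L^{-2}\lb t\rb^{-3}$, we have $\|Q_L(\psi^\sharp U)\|_{M,L}\ls E/L$.

Next, $Q_L(\psi^\flat U)=Q_L(\psi^\flat\LL^{-1}\tilde Q_LF)$, and $\psi^\flat$ is bounded in $L^4\cap L^\infty$. For $L>M^\alpha$ the norm of this term is therefore
\[
\ls\inf\Big\{L^{3/4}\|g\|_{4/3}+\min\Big(L^{3/4},\frac{L^{1/2}}{w(M,L)}\Big)\|h\|_2:\ \LL^{-1}\tilde Q_LF=g+h\Big\}.
\]
By duality, the infimum equals $\sup|\int F\,\LL^{-1}\tilde Q_LP_MG|$, taken over $G$ with $\|G\|_4\le L^{3/4}$ and $\|G\|_2\le\min(L^{3/4},L^{1/2}/w(M,L))$. The functions $\LL^{-1}\tilde Q_LP_MG$ are bounded multiples of elements of $\TT(M,L)$. For $L\le M^\alpha$ use $L^2$ duality instead.
\end{proof}

By Bernstein's inequality and Lemma \ref{lin}, each $z\in\TT(M,L_0)$ satisfies
\begin{equation}\label{zS}
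\|z\|_\infty\ls1,\qquad\|Q_{<L}z\|_{L^4_tL^\infty_yL^2_x}\ls M^{1/4}\lb L_0/M^{\alpha+1}\rb^{-\rho_+}.
\end{equation}
We call $z$ \emph{exceptional} if $\alpha>2$ and $M^\alpha<L_0<M^{\alpha+1}$. If $\|u\|_{Z_M}\le1$ and $z$ is not exceptional, then for all $L$
\begin{equation}\label{L2}
\|Q_Lu\|_2\ls L^{-1/2}\lb L/M^{\alpha+1}\rb^{\rho_+},\qquad\|Q_Lz\|_2\ls L^{-1/2}\lb L/M^{\alpha+1}\rb^{\rho_-}.
\end{equation}
The first bound uses $\|\tilde Q_Lg\|_2\ls L^{1/4}\|g\|_{4/3}$.

\begin{lemma}\label{prod}
Let $\|u\|_{Z_M}\le1$. Suppose that either $\|z\|_{Z_{M'}}\le1$ with $M'\gs M$, or $z\in\TT(M',L_0)$. Put $m=\min(M,M')$ and $\bar L=\max(L',L'')$. Call the pair $(L',L'')$ \emph{bad} if $z$ is an exceptional test function and $L''>L'$. If the pair is not bad, or if $M'\gs M$, then
\begin{equation}\label{p1}
\|Q_{L'}u\;Q_{L''}z\|_2\ls m^{1/4}\bar L^{-\delta}\lb\bar L/M^{\alpha+1}\rb^{\nu/\alpha}.
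\end{equation}
For every bad pair,
\begin{equation}\label{p2}
\|Q_{L'}u\;Q_{L''}z\|_2\ls m^{1/2}M^{1/4}L_0^{-1/4}\lb L_0/M^{\alpha+1}\rb^{\rho_+}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose the pair is not bad. Apply \eqref{b1}, putting the factor of modulation $\bar L$ in $L^2$ (take $u$ in case of a tie). Let $\bar M$ be its frequency. If $\bar L\le\bar M^{\alpha+1}$, then \eqref{L2} gives $m^{1/4}\bar L^{-1/12}$. Otherwise it gives
\[
m^{3/4}\bar L^{-1/4}(\bar L/\bar M^{\alpha+1})^{\rho_\pm}\le m^{1/4}\bar M^{-1/4}(\bar L/\bar M^{\alpha+1})^{\rho_\pm-1/4},
\]
where $\rho_-$ occurs for a test function and $\rho_+$ otherwise. Now \eqref{p1} follows from \eqref{par}.

For a bad pair, \eqref{p2} follows from \eqref{sob}, from $\|z\|_4\le L_0^{-1/4}$, and from \eqref{str} applied to $Q_{L'}u$. Let also $M'\gs M$, so that $M\sim m$ and $\bar L\sim L_0\gs m^\alpha$. For $\bar L>M^{\alpha+1}$, \eqref{p2} is the bound just discussed. For smaller $\bar L$ it is $\ls m^{1/4}\bar L^{\frac1{2\alpha}-\frac14}$, which suffices because $\alpha>2$.
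\end{proof}

We may sum \eqref{p1} over $L',L''\le L$. For a test function we retain a factor $L_0^{-\delta}$, since $\bar L\gs L_0$. If $M\sim M'\sim N$ and $\lambda$ is fixed, Minkowski's inequality and the orthogonality of the $P_n$ give
\begin{equation}\label{orth}
\Big(\sum_{n\le N}\|P_n(Q_{\le\lambda nN^\alpha}u\;Q_{\le\lambda nN^\alpha}z)\|_2^2\Big)^{1/2}\ls N^{1/4}\lambda^{\nu/\alpha}L_0^{-\delta}.
\end{equation}
Here $L_0=1$ if $z\in Z_{M'}$, and either $Q_\le$ may be replaced by $Q_<$.

We now test \eqref{split} against $z\in\TT(N_0,L_0)$. By Lemma \ref{dual}, the results must be square summable in $L_0$. Since $\frac14\le a\le a_0$, we have
\begin{equation}\label{gb}
\Gamma n^{1/2}N_0^{1/4}L^{-3/4}\ls\lambda^{-3/4}\times\begin{cases}N^{-1/4}&\text{(LH)},\\ n^{-1/4}r^{e-\alpha/4}&\text{(HH)}.\end{cases}
\end{equation}

{\bf Case a:} the terms $\Fo_L$. If $L_0=1$, Lemma \ref{crude} and $\|Q_Lz\|_1\ls L^{-1}$ give the bound \eqref{gb}, which is summable. Let $L_0\ge2$. Then only $L\sim L_0$ contributes, and $\|z\|_2\ls L^{-1/2}/w(N_0,L)$.

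{\bf Subcase a.a:} LH. By \eqref{p1}, \eqref{Gam} and \eqref{wb}, the contribution is
\[
\ls r^{1-\frac\alpha2+\nu+\beta}\lambda^{-\frac12+\frac\nu\alpha+\rho_-}\le\lambda^{-1/4}.
\]
If $c_n$ is the sequence of the low frequency input, then $\sum_{n<L/N^\alpha}c_n(nN^\alpha/L)^{1/4}$ is square summable in $L$, by Young's inequality.

{\bf Subcase a.b:} HH. By the definition of $\rho$,
\[
\Gamma L^{-1/2}w(n,L)^{-1}N^{1/4}\ls\lambda^{-\frac12-\rho}.
\]
For fixed $N_1,N_2,\lambda$, \eqref{orth} thus bounds the $\ell^2_n$ norm of the contributions by $\lambda^{-1/4}$. This can be summed over $\lambda$ and over $N_1\sim N_2$.

{\bf Case b:} the terms $\Fi_L$. Write $Q_Lu=g+h$ with
\[
\|g\|_{4/3}\ls L^{-3/4},\qquad\|h\|_2\ls b_LL^{-1/2}w(N_1,L),\qquad\sum_Lb_L^2\le1.
\]
Applying $P_{N_1}\tilde Q_L$, we may assume that $g$ and $h$ have frequency $N_1$ and modulation $\sim L$.

{\bf Subcase b.a:} the part $g$. Put $v$ in $L^\infty_tL^2$, and use \eqref{sob} and \eqref{zS}. We obtain \eqref{gb} multiplied by $\lb L_0/N_0^{\alpha+1}\rb^{-\rho_+}$. For LH interactions, and for HH interactions with $\alpha<6$, this is $\ls L^{-\delta}$, which suffices as $L_0\ls L$. If $\alpha\ge6$, then $\rho>0$, and the HH bound is $\ls(n\lambda L_0)^{-\delta}$.

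{\bf Subcase b.b:} the part $h$, LH, $N_2=n$. By \eqref{p1} the contribution is
\[
\ls b_L\,r^{-\beta}\lambda^{-\frac12+\frac\nu\alpha+\rho_+}L_0^{-\delta}\le b_L\lambda^{-1/8}L_0^{-\delta}.
\]
We sum this against $c'_n$ over $n$ and $L$ by Schur's test.

{\bf Subcase b.c:} the part $h$, LH, $N_1=n$. By \eqref{rho},
\[
\Gamma L^{-1/2}w(n,L)N^{1/4}\ls r^{\frac54-\frac\alpha2+\alpha\rho}\lambda^{\rho-\frac12}\le\lambda^{\rho-\frac12}.
\]
For fixed $\lambda$ we sum against $c_n$, using Cauchy-Schwarz and \eqref{orth}. This leaves $\lambda^{-1/8}L_0^{-\delta}$.

{\bf Subcase b.d:} the part $h$, HH. The contribution is $\ls W\sum_{L',L''\le L}J$, where
\[
W=r^e\lambda^{-1/2}w(N,L),\qquad J=n^{-1/4}\|P_{N_1}\tilde Q_L(Q_{L'}v\;Q_{L''}z)\|_2.
\]
We show that it is $\ls(r\lambda L_0)^{-\delta}$. On $[1,r]$, $W$ is a multiple of a power of $\lambda$. It equals $r^{e-\beta}\le r^{\nu-1/2}$ at $\lambda=1$, and $r^{e-1/2}(\lambda/r)^{\rho-1/2}$ for $\lambda\ge r$. A majorant of this piecewise power form is $\ls(r\lambda)^{-\delta}$ if it is a negative power of $r$ at $\lambda=1$ and at $\lambda=r$, and decays for $\lambda\ge r$.

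First consider the pairs which are not bad. If $\lambda\le C_1$, then \eqref{p1} gives $\sum J\ls L_0^{-\delta}$, while $W\ls r^{-1/6}$. If $\lambda>C_1$, then \eqref{b2} and \eqref{L2} give
\[
\sum J\ls n^{-1/4}\Lambda^{\rho_--1/4}\lb\lambda/r\rb^{\rho_+}\log^2L.
\]
The product $W\Lambda^{\rho_--1/4}\lb\lambda/r\rb^{\rho_+}$ is $\ls r^{-1/6}$ at $\lambda=1$. It is $\ls r^{-1/2}$ at $\lambda=r$, because $e\le\frac\alpha4$, and $e<0$ when $\rho<0$. For $\lambda\ge r$ it decays with exponent $\rho+|\rho|-\frac34<0$. These pairs therefore contribute $O(L^{-\delta})$.

There are $O(\log2n)$ bad pairs. For them $\alpha>2$ and $n^\alpha<L_0<n^{\alpha+1}$. We use $\|z\|_2\le L_0^{-1/4}$ in \eqref{b1} and \eqref{b2}, and we also use \eqref{p2}. This gives the three bounds
\[
J\ls n^{1/2},\qquad J\ls n^{1/2}\Lambda^{-1/4}\ \text{ if }\lambda>C_1,\qquad J\ls n^{\frac12-\frac\alpha4}r^{1/4}.
\]
Take a geometric mean in which the last bound has weight $\vartheta<1$, slightly larger than $2/\alpha$. We find $\sum J\ls n^{-\delta}r^{\vartheta/4}$, with the additional factor $\Lambda^{-(1-\vartheta)/4}$ if $\lambda>C_1$.

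After multiplication by $W$, the exponent of $r$ at $\lambda\sim1$ is at most $\nu-\frac12+\frac\vartheta4<0$. At $\lambda=r$ it is as close as we wish to
\[
e-\tfrac\alpha4-\tfrac14+\tfrac1\alpha.
\]
This is negative for $\alpha>4$ because $e\le\frac\alpha4$. It is negative for $\alpha\le4$ because then $e-\frac\alpha4\le-\frac12$. Decay for $\lambda\ge r$ is clear. Finally, the factor $n^{-\delta}$ supplies a negative power of $L_0$. \qed

\subsection{Proof of Proposition \ref{small}}

By approximation we may take $u$ regular. Constants may now depend on $K$, so every interaction can be treated as LH, with $u'=\psi_Tu$ at frequency $n\sim1$. Normalize so that $\|u'\|_\infty+\|\LL u'\|_1\ls1$ and $\|u'\|_1\ls T$. Then
\[
L^{1/p}\|Q_Lu'\|_p+\|Q_{\le L}u'\|_{V^2}\ls\min(1,TL)\le(TL)^\e\qquad(1\le p\le\infty).
\]

Suppose $u'$ carries the largest modulation in $\Fi_L$. Lemma \ref{crude}, with $Q_Lu'$ in $L^1_tL^2$, gives the bound $NL^{d/4-1}(TL)^\e\|Q_{<L}z\|_\infty$. By \eqref{zS} or \eqref{test2}, this is $\ls T^\e L^{-\delta}$.

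For the other terms we repeat the preceding proofs. In Subcases a.a and b.b, $u'$ enters only through \eqref{p1}. The proof of that estimate now gives an extra factor $(T\bar L)^\e$, and $\bar L^\e$ is absorbed by $\bar L^{-\delta}$. In all remaining terms, in either dimension, $u'$ enters only through $\|Q_{\le L}u'\|_\infty$ or $\|Q_{\le L}u'\|_{V^2}$. These terms have size $(r\lambda)^{-\delta}$, which absorbs $L^\e$. \qed

\section{Local Well-posedness}

For $0<T\le1$ let $Z^s_T$ be the space of restrictions of $Z^s$ to $[0,T]$. By a solution we mean a function $u\in Z^{-a}_T$ such that
\[
u=S(t)u_0-\tfrac12\BB(u,u)\quad\text{on }[0,T].
\]
Since $\BB(u,v)=\lim_{K\to\infty}\BB(P_{\le K}u,P_{\le K}v)$, this does not depend on the extension of $u$. The equation then holds in distributions, with $\pd_x(u^2)=\lim_K\pd_x(P_{\le K}u)^2$.

\begin{theorem}\label{loc1}
Let $\alpha\ge2$, $s_1\ge\max(\frac34-\frac\alpha2,-\frac{3\alpha}8)$ and $s_2\ge0$. For every real $u_0\in H^{s_1,s_2}(\T\times\R)$ with mean zero in $x$ there are $T>0$ and a solution
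\[
u\in Z^{s_1}_T\cap C([0,T];H^{s_1,s_2})
\]
of \eqref{KP}, which is unique in $Z^{-a}_T$. The data to solution map is analytic in a neighbourhood of $u_0$. If $s_*<s\le s_1$, then $T$ can be bounded below in terms of $\|u_0\|_{H^s}$.
\end{theorem}

\begin{theorem}\label{loc2}
The same conclusions hold on $\T\times\R^2$ if $\alpha>2$, $s_2\ge0$,
\[
s_1\ge\max(\tfrac{3-\alpha}2,-\tfrac\alpha4)\quad\text{and}\quad(\alpha,s_1)\ne(6,-\tfrac32).
\]
If $\|u_0\|_{H^{s_1}}$ is small, the solution is global and bounded in $H^{s_1,s_2}$.
\end{theorem}

For $(d,\alpha)=(2,6)$ it is understood that $a$ is chosen with $-a$ smaller than $s_1$ and $s$.

\begin{proof}[Proof of Theorems \ref{loc1} and \ref{loc2}]
Let $E_\mu$ be the projection onto $\mu\le|\eta|<2\mu$, for dyadic $\mu\ge1$. Put $\|u\|_{(s,0)}=\|u\|_{Z^s}$ and, for $s_2>0$,
\[
\|u\|_{(s,s_2)}=\|u\|_{Z^s}+\Big(\sum_\mu\mu^{2s_2}\|E_\mu u\|_{Z^s}^2\Big)^{1/2}.
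\]
We work with the norm
\[
\|u\|_Y=\|u\|_{(-a,0)}+\e_1\|u\|_{(s_1,0)}+\e_1\|u\|_{(-a,s_2)}+\e_1^2\|u\|_{(s_1,s_2)},\qquad0<\e_1\le1.
\]
Bounded spatial Fourier multipliers act boundedly on $Z^s$, and an output with $|\eta|\sim\mu$ requires an input with $|\eta|\gs\mu$. Proposition \ref{main} and Schur's test therefore give $\|\BB(u,v)\|_Y\ls\|u\|_Y\|v\|_Y$, uniformly in $\e_1$. In the same way Proposition \ref{small} gives
\[
\|\BB(\psi_TSf,v)\|_Y\le C_KT^\delta\|\psi_*Sf\|_Y\|v\|_Y\qquad\text{for }f=P_{\le K}f.
\]

As in \cite{HHK}, split $u_0=f+g$ with $f=P_{\le K}u_0$ and $\|g\|_{H^{-a}}\le\e_0$, where $\e_0$ is a small constant. Then choose $\e_1$ so that $\|\psi_*Sg\|_Y\ls\e_0$ and $\|\psi_*Sf\|_Y\ls1+\|u_0\|_{H^{-a}}$. For small $T=T(K,\|u_0\|_{H^{-a}})$, the map
\[
v\mapsto\psi_*Sg-\tfrac12\BB(\psi_TSf,\psi_*Sf+2v)-\tfrac12\BB(v,v)
\]
is a contraction on a $Y$-ball of radius $C\e_0$. It preserves real functions and is polynomial in $(g,v)$. So its fixed point is real and depends analytically on $g$. The function $u=\psi_*Sf+v$ is a solution on $[0,T]$.

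If $s>-a$, then $K$ can be chosen in terms of $\|u_0\|_{H^s}$. For small data we take $f=0$. The solution then exists on $[0,1]$ if $d=1$, and on $\R$ if $d=2$.

Finally, let $u,u'$ be two solutions with the same data, so that $u-u'=-\frac12\BB(u+u',u-u')$. Write an extension of $u+u'$ as a regular function plus a function which is small in $Z^{-a}$. Propositions \ref{main} and \ref{small} give
\[
\|u-u'\|_{Z^{-a}_{T'}}\le\tfrac12\|u-u'\|_{Z^{-a}_{T'}}
\]
for small $T'$. Uniqueness on $[0,T]$ follows by translation in time.
\end{proof}

\section{Global Well-posedness}

\begin{theorem}\label{glob}
Let $\alpha>2+\frac d2$, $s_1>\max(1+\frac d4-\frac\alpha2,-\frac\alpha4)$ and $s_2\ge0$. Then the solutions of Theorems \ref{loc1} and \ref{loc2} extend to all times, for data of any size. For $d=2$ the condition on $s_1$ is exactly $s_1>s_*$.
\end{theorem}

Fix $\gamma>\max(0,-s_1)$ such that
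\[
\delta_1:=\tfrac\alpha2-1-\tfrac d4-\gamma>0,\qquad\delta_2:=\tfrac\alpha2-2\gamma>0.
\]
Then $s_*<-\gamma<0$. Call a solution smooth if it lies in all the spaces $H^{m,m}$. Smooth solutions conserve the $L^2$ norm, so they are global by Section 4. The theorem rests on the following almost conservation law.

\begin{prop}\label{acl}
Let $u$ be a smooth real solution, $0<T\le1$, and $K$ dyadic. Suppose that $\|P_{\le M}u(t)\|_{L^2}\le M^\gamma$ for all $M\ge K$ and $0\le t\le T$. Then
\[
\|P_{\le K}u(T)\|_{L^2}^2\le\|P_{\le K}u(0)\|_{L^2}^2+CK^{2\gamma-\delta},
\]
where $C,\delta>0$ depend only on $d,\alpha,\gamma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{glob}]
Given $u_0$ and $T_0$, choose $K$ so large that $C(T_0+1)K^{-\delta}\le\frac14$ and $\|P_{\le M}u_0\|_{L^2}\le\frac12M^\gamma$ for all $M\ge K$. Consider the smooth solutions whose data are Fourier truncations of $u_0$. Apply Proposition \ref{acl} on successive unit intervals, with every $M\ge K$ in place of $K$. A continuity argument gives
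\[
\sup_{M\ge K}M^{-2\gamma}\|P_{\le M}u(t)\|^2_{L^2}\le\tfrac12\qquad(0\le t\le T_0).
\]
These solutions are thus uniformly bounded in $H^s$ for $s_*<s<-\gamma$. By continuous dependence, the solution with data $u_0$ obeys the same bound while it exists. The local existence time depends only on this bound, so the solution reaches $T_0$. Negative times follow by the reflection $(t,x)\mapsto(-t,-x)$.
\end{proof}

We turn to Proposition \ref{acl}. The function $U=1_{[0,T]}u$ satisfies
\begin{equation}\label{eqU}
\LL U=\mathcal J-\tfrac12\pd_x(U^2),\qquad\mathcal J=\delta_{t=0}\,u(0)-\delta_{t=T}\,u(T).
\end{equation}
Put $\kappa_M=\max(1,K/M)$ and $A_M=(\kappa_MM)^\gamma$, so that $\|P_{\le M}U\|_\infty\le A_M$ for all $M$. Define
\[
\omega(M,L)=\lb L/M^{\alpha+1}\rb^{1/8},\qquad
\XX_M=1+\sup_{M'\ge M}\ \sup_L\frac{L^{1/2}\|Q_LU_{M'}\|_2}{\omega(M',L)A_{M'}}.
\]
Since $u$ is smooth, $\XX_1$ is finite and the series below converge. Note that $\omega(N,L)\ls\lambda^{1/8}$. The low frequencies of $U$ need not behave linearly on $[0,T]$. It will therefore matter that our estimates are linear in $\XX$.

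\subsection{Estimates in Galilean sectors}

Fix $\chi\in C_0^\infty(\R^d)$ with $\sum_{c\in\Z^d}\chi(\cdot-c)=1$. Let $\Pi^D_c$ have symbol $\chi(\frac\eta{kD}-c)$, and set
\[
\|z\|_{[D]}^2=\sum_{c,k}\|\mathcal F_x\Pi^D_cz(t,k,y)\|_{L^2_tL^\infty_y}^2,\qquad\|z\|_X=\|\lb\sigma\rb^{1/2}\hat z\|_{L^2}.
\]
Let $z$ have frequency $M$ and modulation $\ls L$, and let $M,D\ls L$. Apply \eqref{strL} with $p_1=2$ to each mode, sector and dyadic modulation. For $d=1$ take $q=\infty$. For $d=2$ take $q$ large and use Bernstein's inequality in $y$. This gives
\begin{equation}\label{SX}
\|z\|_{[D]}\ls M^{d/4}L^\e\|z\|_X.
\end{equation}
The definition of $\XX_M$ gives
\begin{equation}\label{UX}
\|Q_{\le L}U_M\|_X\ls L^\e\omega(M,L)A_M\XX_M.
\end{equation}

Now let $f,g,z$ have frequencies $N_0,N_1,N_2$, in any order, and modulation $\ls L$. From here on $D=(L/n)^{1/2}$. By \eqref{slope}, only sectors at bounded distance interact. So \eqref{sob} and Cauchy-Schwarz in $c$ give
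\begin{equation}\label{G1}
\Big|\int fgz\Big|\ls n^{1/2}\|f\|_2\|g\|_\infty\|z\|_{[D]}.
\end{equation}
For an arbitrary $V\in L^\infty_tL^1_{xy}$ and $j=1,2$ we also have
\begin{equation}\label{G2}
\Big|\int(\LL^{-1}Q_LP_n\pd_x^jV)\,gz\Big|\ls n^{j+1}L^{-1}\|V\|_{L^\infty_tL^1_{xy}}\|g\|_{[D]}\|z\|_{[D]}.
\end{equation}
To see this, fix $c$ and $|k|\sim n$, and make the affine substitution
\[
\eta=kD(c+\eta'),\qquad\tau=\phi_0(k)-kD^2(|c|^2+2c\cdot\eta')+L\tau'.
\]
Then $\sigma=L(\tau'+\frac kn|\eta'|^2)$. Hence the symbol of $L\LL^{-1}Q_L\Pi_c^D$ stays in a bounded subset of $C_0^\infty$ in these variables, and its kernel is bounded in $L^1_{ty}$. Apply H\"older's inequality, then Cauchy-Schwarz in the sectors and modes of $g$ and $z$. Summing over the $O(n)$ values of $k$ proves \eqref{G2}.

\begin{lemma}\label{in}
Let $z$ have frequency $N_0$ and modulation $\ls L$, with $\|z\|_{[D]}\le N_0^{d/4}$, and let $\lambda>1$. Then
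\[
N_0\Big|\int Q_LU_{N_1}\;Q_{\le L}U_{N_2}\;z\Big|\ls\kappa_{N_0}^{2\gamma}N^{-\delta}\lambda^{-1/4}A_{N_0}\XX_{N_0/2}.
\]
The same holds with $Q_{<L}U_{N_2}$.
\end{lemma}

\begin{proof}
If $N_1\ge N/2$, then \eqref{G1} bounds the left side by
\begin{equation}\label{in1}
\lambda^{-3/8}N_0^{1+d/4}N^{-\alpha/2}A_N^2\XX_{N_1}
=\lambda^{-3/8}\kappa_N^{2\gamma}N_0^{\gamma-\delta_1}(N/N_0)^{-\delta_2}\XX_{N_1},
\end{equation}
which suffices.

Otherwise $N_1=n$ and $N_0,N_2\ge N/2$. Let $M$ be a dyadic number comparable to a large constant times $\lambda^{1/\alpha}N$. Put $V=(P_{\le M}U)^2$, and write
\[
Q_LU_n=-\tfrac12\LL^{-1}Q_LP_n\pd_xV+R.
\]
We have $\|V\|_{L^\infty_tL^1_{xy}}\le A_M^2\ls\lambda^{1/2}A_N^2$. By \eqref{G2}, \eqref{SX} and \eqref{UX}, the first term contributes
\[
\ls Nn^2L^{-1+\e}\lambda^{5/8}N^{d/2}A_N^3\XX_{N_2}\le\kappa_N^{2\gamma}N^{-2\delta_1}\lambda^{-3/8}L^\e A_N\XX_{N_2}.
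\]

By \eqref{eqU}, $R=\LL^{-1}Q_LP_n(\mathcal J-\frac12\pd_x(U^2-V))$. The part coming from $\mathcal J$ has $L^2$ norm $\ls L^{-1/2}A_n$. The rest consists of HH interactions with largest frequency $N'>M$. Their largest modulation is $L'>nN'^\alpha\gg L$, so it is carried by an input. We estimate them by duality, using \eqref{SX} and the left side of \eqref{in1}, and sum over $N'$ and $L'$. Since $n\le N<N'$, this gives
\[
\|R\|_2\ls L^{-1/2}\big(A_n+\kappa_N^{2\gamma}N^{\gamma-\delta_1+C\e}\XX_N\big)\ls L^{-1/2}\kappa_N^\gamma A_N\XX_N.
\]
By \eqref{G1}, the contribution of $R$ is $\ls\kappa_N^{2\gamma}N^{-\delta_1}\lambda^{-1/2}A_N\XX_N$.
\end{proof}

\subsection{A space-time bound for the high frequencies}

\begin{lemma}\label{long}
$\XX_{K/2}\ls1$.
\end{lemma}

\begin{proof}
Decompose $\pd_x(U^2)$ as in \eqref{split}. Consider the part of $P_{N_0}\Fo_L$ with input frequencies $N_1\le N_2$. By \eqref{G1}, \eqref{SX} and \eqref{UX}, its $L^2$ norm is
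\begin{equation}\label{out1}
\ls N_0n^{1/2}A_{N_1}N^{d/4}L^\e\omega(N,L)A_N\XX_{N_0/2}.
\end{equation}
Divide by $L^{1/2}\omega(N_0,L)A_{N_0}$. The result is at most a constant times $\kappa_{N_0}^{2\gamma}\lambda^{-1/2}L^\e\XX_{N_0/2}$, multiplied by
\[
N^{-\delta_1}\quad\text{(LH)},\qquad n^{-\delta_1}r^{2\gamma+\frac d4-\frac\alpha2-\frac\alpha8}\quad\text{(HH)}.
\]
The power of $r$ is negative, since $2\gamma+\frac d4-\frac\alpha2<\min(\frac d4,\frac\alpha2-2)\le\frac\alpha8$. Summing over $N_1,N_2$, we get
\begin{equation}\label{out2}
\|P_{N_0}\Fo_L\|_2\ls\kappa_{N_0}^{2\gamma}L^{\frac12-\delta}\omega(N_0,L)A_{N_0}\XX_{N_0/2}.
\end{equation}
For the terms $\Fi_L$ we use duality, Lemma \ref{in} and \eqref{SX}. Only $L\gs\max(N_0,L_0)$ contributes to $Q_{L_0}U_{N_0}$. So for $L_0\ge2$, \eqref{eqU} yields
\begin{equation}\label{rec}
\frac{L_0^{1/2}\|Q_{L_0}U_{N_0}\|_2}{\omega(N_0,L_0)A_{N_0}}\ls1+\kappa_{N_0}^{2\gamma}(N_0L_0)^{-\delta}\XX_{N_0/2}.
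\end{equation}

As $T\le1$, the left side is also $\ls L_0^{1/2}$, which covers $L_0=1$. Use this trivial bound for $L_0\le CK^{2\gamma/\delta}$, and \eqref{rec} for larger $L_0$. We get $\XX_1\le CK^C+\frac12\XX_1$, hence $\XX_1\ls K^C$. This proves the lemma for bounded $K$.

For a small fixed $\delta'>0$, \eqref{rec} also gives
\[
\XX_M\le C+CK^{-\delta'}\XX_{M/2}\qquad\text{for }M\ge K^{1-\delta'}.
\]
If $K$ is large, a fixed number of iterations starting from $M=K/2$ stays in this range and removes the factor $K^C$.
\end{proof}

\subsection{Proof of Proposition \ref{acl}}

Let $P=P_{\le K}$ and $V=(P_{\le8K}U)^2$, and put $G=-\frac12P\pd_x(U^2-V)$. Then
\[
\|Pu(T)\|_{L^2}^2-\|Pu(0)\|_{L^2}^2=-\int\pd_xV\;PU+2\int G\;PU.
\]

Since $\int\pd_x((PU)^2)PU=0$, only interactions with $K<N\le8K$ remain in the first integral. Decompose them according to the factor of largest modulation. One of the other two factors has frequency $\ge K$, and we take it as $z$ in Lemma \ref{in}. By \eqref{SX}, \eqref{UX} and Lemma \ref{long}, each term is $\ls K^{2\gamma-\delta}\lambda^{-1/8}L^\e$. The first integral is therefore $O(K^{2\gamma-\delta})$.

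The function $G$ consists of HH interactions with $n\le K$ and $N>8K$. Following \eqref{split}, write $G=G^{\rm in}+\LL h$, where $h=\sum_L\LL^{-1}G^{\rm out}_L$. We have
\[
\LL PU=P\mathcal J-\tfrac12P\pd_xV+G^{\rm in}+\LL h.
\]
By antisymmetry $\int h\,\LL h=0$, and so
\[
\int G\;PU=\int G^{\rm in}(PU-h)-\int h\,P\mathcal J+\tfrac12\int h\,\pd_xV.
\]
It remains to prove
\begin{equation}\label{three}
\|h\|_\infty\ls K^{\gamma-\delta},\qquad\Big|\int h\,\pd_xV\Big|\ls K^{2\gamma-\delta},\qquad\|G^{\rm in}\|_1\ls K^{\gamma-\delta}.
\end{equation}
Put $\Theta=L^{-1}n^{1/2}(nL)^{d/4}N^\gamma$. Then
\begin{equation}\label{Th}
n\Theta N^\gamma\le\lambda^{-1/2}K^{1+d/4}N^{-\delta_2}=\lambda^{-1/2}K^{\gamma-\delta_1}(N/K)^{-\delta_2}\le\lambda^{-1/2}K^\gamma N^{-\delta}.
\end{equation}
By Lemma \ref{crude}, $n\Theta N^\gamma$ bounds the $L^\infty_tL^2$ norm of each dyadic piece of $h$. This gives the first estimate in \eqref{three}, and shows that $h$ is continuous in time. By \eqref{G2}, each piece contributes
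\[
\ls n^3L^{-1+\e}K^{2\gamma}N^{d/2+2\gamma}\lambda^{1/4}\le K^{2\gamma}N^{-2\delta_1}\lambda^{-3/4}L^\e
\]
to $\int h\,\pd_xV$. This gives the second estimate.

For the third we use the equation once more. Let $f$ have frequency $n$ and modulation $\ls L$, with $\|f\|_\infty\le1$. Let $v$ be $Q_{\le L}U_{N_2}$ or $Q_{<L}U_{N_2}$, and put $z=\LL^{-1}Q_LP_{N_1}(vf)$. By duality it suffices to show that
\begin{equation}\label{goal}
n\Big|\int Q_LU_{N_1}\,vf\Big|=n\Big|\int z\,\LL U\Big|\ls K^\gamma L^{-\delta}.
\end{equation}
We claim that, for $D'\gs(L/N)^{1/2}$,
\begin{equation}\label{zb}
\begin{gathered}
\|z\|_\infty\ls\Theta,\qquad\|z\|_2\ls L^{-1+\e}n^{1/2}N^{\gamma+d/4}\omega(N,L),\\
\|z\|_{[D']}\ls\Theta N^{d/4}\lambda^{1/8}L^\e.
\end{gathered}
\end{equation}
The first two bounds follow from Lemma \ref{crude} and \eqref{G1}.

For the last one, note that by \eqref{slope} the slopes of $z$ and $v$ differ by $O(D')$, and those of $v$ and $f$ by $O(D)$. Hence
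\[
\Pi^{D'}_{c'}z=\Pi^{D'}_{c'}\LL^{-1}Q_LP_{N_1}\sum_cv_{c,c'}f_c,\qquad v_{c,c'}=\Pi^D_c\tilde\Pi^{D'}_{c'}v,\quad f_c=\tilde\Pi^D_cf.
\]
On each mode, $\Pi^{D'}_{c'}$ is bounded on $L^\infty_y$. Also $\LL^{-1}Q_Lg(t)=\int\varphi(Lt')S(t')g(t-t')\,dt'$ for a Schwartz function $\varphi$. For functions of $y$, Galilean invariance gives
\[
\|e^{it'\Delta_y/k}(g_1g_2)\|_{L^\infty_y}\ls\|\widehat{g_2}\|_{L^1}\|e^{it'\Delta_y/k}g_1\|_{L^\infty_y}.
\]
At each time, $\sum_{c,k'}\|\widehat{f_c}(t,k',\cdot)\|_{L^1}^2\ls(nL)^{d/2}$. By Cauchy-Schwarz in $(c,k')$, the $L^2_tL^\infty_y$ norm of the $k$-th mode of $\Pi^{D'}_{c'}z$ is therefore
\[
\ls(nL)^{d/4}\int|\varphi(Lt')|\Big(\sum_{c,\,|k'|\sim n}\|e^{it'\Delta_y/k}\mathcal F_xv_{c,c'}(t,k-k',y)\|_{L^2_tL^\infty_y}^2\Big)^{1/2}dt'.
\]
For fixed $t'$ and $k$, the multiplier $e^{it'\Delta_y/k}$ preserves Fourier supports and the $X$ norm. Apply \eqref{SX} to each term, and sum the squares over $k$ and $c'$. The result is $L^{-1+\e}(nL)^{d/4}n^{1/2}N^{d/4}\|v\|_X$. By \eqref{UX} this proves \eqref{zb}. The same proof applies to $Q_{<L'}z$, uniformly in $L'$.

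Now insert \eqref{eqU} in \eqref{goal}, and decompose $\pd_x(U^2)=\sum_{L'}(\Fo_{L'}+\Fi_{L'})$. The term $\mathcal J$ contributes $O(n\Theta N^\gamma)$. The terms $\Fi_{L'}$ contribute only for $L'\gs L$, so their sector widths are $\gs(L/N)^{1/2}$. By Lemmas \ref{in} and \ref{long}, their total is $\ls n\Theta N^\gamma\lambda^{1/8}L^\e$. Both contributions are acceptable by \eqref{Th}.

The terms $\Fo_{L'}$ contribute only for $L'\sim L$. If $L\gs N^{\alpha+1}$, then \eqref{out2} and \eqref{zb} give the bound
\[
K^{3/2}N^{\frac d4-\frac12-\delta_2}(L/N^{\alpha+1})^{-1/4}L^\e.
\]
This is acceptable, because
\begin{equation}\label{last}
K^{3/2}N^{\frac d4-\frac12-\delta_2}\le K^{1+d/4}N^{-\delta_2}\le K^\gamma N^{-\delta}.
\end{equation}
If $L\ll N^{\alpha+1}$, only LH interactions occur, and their low frequency is $\ls m:=L/N^\alpha\in[n,N]$. Then \eqref{out1} and \eqref{zb} give the bound
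\[
n^{3/2}m^{-1/2}A_mN^{-1-2\delta_1}L^\e.
\]
For $m\le K$ this is at most $K^\gamma N^{-2\delta_1}L^\e$. For $K\le m\le N$ the factor $m^{-1/2}A_m$ is monotone, so it remains to consider $m=N$. There the bound is at most $L^\e$ times the left side of \eqref{last}. This proves \eqref{goal}, and with it the proposition. \qed

\appendix
\section{Failure of regularity of the flow map below the threshold}

\begin{theorem}\label{ill}
Let $s<s_*$, or let $(d,\alpha,s)=(2,6,-\frac32)$. For no $T>0$ does \eqref{KP} have a data to solution map, from a neighbourhood of $0$ in $H^s$ to $C([0,T];H^s)$, which is $C^3$ at $0$. If $\alpha>6$ or $(d,\alpha)=(1,6)$, then the map defined on smooth data is not continuous at $0$ in these norms.
\end{theorem}

\begin{proof}
For $d=1$ and $s<\frac34-\frac\alpha2$, the failure of $C^3$ dependence is the result of Takaoka and Tzvetkov, as extended to all $\alpha\ge2$ in \cite[Appendix]{GPS}. In the other cases we show that $C^2$ dependence fails. Put $A(f)=\II\pd_x(Sf)^2$. A $C^2$ flow would imply
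\begin{equation}\label{C2}
\sup_{0\le t\le T}\|A(f)(t)\|_{H^s}\ls\|f\|_{H^s}^2.
\end{equation}

Let $\hat f$ be a positive multiple of the indicator function of
\[
\{N\le|k|\le4N,\ |\eta|\le N^{1+\alpha/2}\},
\]
with $\|f\|_{L^2}=1$. Then $f$ is real and $\|f\|_{H^s}\sim N^s$. Let $n\le N/2$ be dyadic, $n\le k<2n$ and $|\eta|\le nN^{\alpha/2}$. For such $\xi$ we have $\hat f*\hat f(\xi)\sim1$.

In this convolution $k_1(k-k_1)<0$. By \eqref{res}, the function $\Omega=\phi(\xi_1)+\phi(\xi-\xi_1)-\phi(\xi)$ has constant sign, and $|\Omega|\sim nN^\alpha$. Therefore
\[
|\widehat{A(f)}(t,\xi)|\sim k\Big|\int\frac{1-e^{it\Omega}}\Omega\hat f(\xi_1)\hat f(\xi-\xi_1)\,d\xi_1\Big|
\gs N^{-\alpha}\int(1-\cos t\Omega)\hat f(\xi_1)\hat f(\xi-\xi_1)\,d\xi_1.
\]
For large $N$, the mean of the right side over $[0,T]$ is $\gs N^{-\alpha}$. Minkowski's inequality now gives
\[
\sup_{0\le t\le T}\|P_1A(f)(t)\|_{L^2}\gs N^{-2a_1},\qquad
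\sup_{0\le t\le T}\|A(f)(t)\|_{H^s}^2\gs N^{-4a_1}\sum_{n\le N/2}n^{2s+1+d}.
\]
Thus \eqref{C2} requires
\[
\sum_{n\le N/2}n^{2s+1+d}\ls N^{4(s+a_1)}.
\]
The term $n=1$ forces $s\ge-a_1$. For $d=2$, the term $n\sim N$ forces $s\ge\frac{3-\alpha}2$. For $(d,\alpha,s)=(2,6,-\frac32)$ we would get $\log N\ls1$. This proves the first assertion.

For the second we use an argument of Bejenaru and Tao \cite{BT}. Here $s_*=-a_1$, and the local theory holds in $H^{s_*}$. Take the data $\e N^{a_1}f$, with $\e$ small and fixed. The solution exists on $[0,1]$, and Proposition \ref{main} gives, uniformly in $N$,
\[
u=\e N^{a_1}Sf-\tfrac12\e^2N^{2a_1}A(f)+O(\e^3)\quad\text{in }C([0,1];H^{s_*}).
\]
For any $0<T\le1$ and all large $N$, it follows that $\sup_{0\le t\le T}\|P_1u(t)\|_{L^2}\gs\e^2$. But the data tend to $0$ in $H^s$ for every $s<s_*$.
\end{proof}

\end{document}
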